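\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bir}{\mathrel{\sim_{\mathrm{bir}}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Noether's problem for the Tits group in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Noether's problem for the Tits simple group ${}^2F_4(2)'$ has an affirmative answer over every field of characteristic $2$. The main step is the rationality of the quotient of the flag variety of type $F_4$ by this group. It follows that the Tits group has a generic polynomial over $\F_2$ with $24$ parameters.
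\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $H$ a finite group. Write $k(H)$ for the field of $H$-invariant rational functions on the regular representation of $H$ over $k$. Noether's problem \cite{Noe17} is to decide whether $k(H)$ is rational, that is, purely transcendental, over $k$. An affirmative answer gives a single polynomial, depending on free parameters, whose specializations yield all Galois extensions with group $H$ of fields containing $k$; see \cite{Sal82,KM00}. The answer can be negative, as shown by Swan \cite{Swa69} over $\mathbb Q$ and by Saltman \cite{Sal84} over $\mathbb C$.

Simple groups are a natural test case. Over $\mathbb C$, Bogomolov \cite{Bog92} conjectured that their fields of invariants are stably rational. Maeda \cite{Mae89} solved Noether's problem for $A_5$, and Scavia \cite{Sca26} proved stable rationality for $A_6$ and $A_7$ under hypotheses on $k$. Scavia--Tschinkel--Zhang \cite{STZ26} have now proved rationality for all alternating groups over all fields, and they ask for analogous constructions for simple groups of Lie type. The invariants of $S_n$ are classical, so the whole difficulty for $A_n$ lies in the passage to a subgroup of index two.

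For groups of Lie type, most of what is known concerns the defining characteristic. Dickson \cite{Dic11} treated the general and special linear groups. Carlisle--Kropholler \cite{CK92} and Kemper \cite{Kem96} proved rationality for many orthogonal, unitary and symplectic groups. Albert--Maier \cite{AM11} constructed explicit additive polynomials for the classical groups and for several exceptional families. Such groups are accessible because they arise as fixed points of endomorphisms of algebraic groups, to which the Lang--Steinberg theorem applies.

In four cases, the fixed-point group in a simply connected simple algebraic group has a derived subgroup which is proper and nonabelian simple:
\[
Sp_4(2),\qquad G_2(2),\qquad {}^2G_2(3),\qquad {}^2F_4(2).
\]
The first three derived subgroups are $A_6$, $SU_3(3)$ and $SL_2(8)$, and the results above apply to each of them in a suitable characteristic. The fourth is the \emph{Tits group} \cite{Tit64}
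\[
\Gamma'={}^2F_4(2)',\qquad |\Gamma'|=17971200=2^{11}\cdot3^3\cdot5^2\cdot13,
\]
which has index two in the Ree group $\Gamma={}^2F_4(2)$. It is not isomorphic to an alternating group or to any other simple group of Lie type, and for this reason it is sometimes counted as a twenty-seventh sporadic group. To our knowledge, there was no field $k$ for which $k(\Gamma')$ was known to be rational, or even retract rational.

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $2$, and let $\Gamma'$ be the Tits group. Then $k(\Gamma')$ is rational over $k$. Moreover, if $V$ is any faithful finite-dimensional representation of $\Gamma'$ over $k$, and $t_1,\dots,t_{24}$ are independent variables, then $k(V)^{\Gamma'}(t_1,\dots,t_{24})$ is rational over $k$.
\end{theorem}

No roots of unity are needed, and $k$ may be finite or imperfect. The proof depends on an isogeny which exists only in characteristic $2$, and it gives no information on Bogomolov's conjecture for $\Gamma'$ over $\mathbb C$. It has two consequences in Galois theory.

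\begin{corollary}\label{cor:generic}
There is a polynomial $P\in\F_2(t_1,\dots,t_{24})[z]$ with Galois group $\Gamma'$ such that every Galois extension with group $\Gamma'$ of a field $K$ of characteristic $2$ is the splitting field of a specialization of $P$ at a point of $K^{24}$.
\end{corollary}

\begin{corollary}\label{cor:grunwald}
Let $K$ be a global field of characteristic $2$, and let $\Sigma$ be a finite set of places of $K$. For $v\in\Sigma$, let $S_v$ be a $\Gamma'$-Galois algebra over $K_v$. Then there is a Galois field extension $S/K$ with group $\Gamma'$ such that $S\otimes_KK_v\simeq S_v$ as $\Gamma'$-Galois algebras for all $v\in\Sigma$.
\end{corollary}

The algebras $S_v$ in Corollary~\ref{cor:grunwald} are allowed to be wildly ramified.

Let $G$ be the split group of type $F_4$ over $\F_2$, and let $\sigma\colon G\to G$ be the special isogeny. Then $\sigma^2$ is the Frobenius endomorphism, and $\Gamma=G^\sigma$. Let $X$ be the variety of Borel subgroups of $G$, which has dimension $24$. Theorem~\ref{thm:main} rests on the following statement.

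\begin{theorem}\label{thm:flag}
For every field $k$ of characteristic $2$, the field $k(X)^{\Gamma'}$ is rational over $k$.
\end{theorem}

To pass from $X$ to a linear representation $V$, we compare the two projections of $(V\times X)/\Gamma'$, as is done for a quadric in \cite[\S3]{Sca26}; see \cite{DR15} for the general formalism. One generic fiber is a vector space. The other is the flag variety of the automorphism group of an Albert algebra. We show that this algebra is split: the Rost invariant forces it to be reduced, and invariance under Frobenius then splits it.

The proof of Theorem~\ref{thm:flag} has three steps. First, the Lang map identifies the quotient by $\Gamma$ of a dense open subset $Y\subset X$ with a maximal unipotent subgroup $U\simeq\A^{24}$ of $G$. Here $Y$ is the open Deligne--Lusztig variety \cite{DL76}. Thus $Y/\Gamma'$ is an \'etale double cover of $U$.

Second, we find an equation for this cover. The differential of $\sigma$ exhibits the Lie algebra of $G$ as an extension of two $26$-dimensional representations, which become isomorphic on $\Gamma$. Let $\tau(x)$ be the trace of the off-diagonal block of $\Ad(x)$. The double cover $G/\Gamma'\to G/\Gamma\simeq G$ turns out to be
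\begin{equation}\label{eq:intro}
y^2+y=\tau(x)+\tau(\sigma(x)).
\end{equation}
This Artin--Schreier equation takes the place of the discriminant for the Tits group. The principle that cohomology classes of a finite group of Lie type come from extensions between a module and its Frobenius twist appears in the work of Bendel--Nakano--Pillen \cite{BNP12}. We make the relevant class explicit and need none of their results.

Third, we choose coordinates on $U$ in which \eqref{eq:intro} has degree one in one of the variables, and we eliminate that variable. The proof in \cite{STZ26} also ends by eliminating a variable from an equation of this shape, which is obtained there from the Calogero--Moser system.

\section{Proof of Theorem~\ref{thm:flag}}

\subsection{The special isogeny}\label{sec:isogeny}

All varieties and morphisms in this section are defined over $\F_2$. Fix a split maximal torus $T\subset G$ and a Borel subgroup $B=UT$. Let $\Phi$ be the root system, with simple roots $\alpha_1,\dots,\alpha_4$ numbered consecutively along the Dynkin diagram, so that $\alpha_1,\alpha_2$ are long and $\alpha_3,\alpha_4$ are short.

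For $\alpha\in\Phi$, let $u_\alpha\colon\mathbb G_a\to G$ be the root homomorphism, $e_\alpha$ the root vector, and $h_\alpha$ the differential of the coroot $\alpha^\vee$. The $e_\alpha$ and the elements $h_i\coloneqq h_{\alpha_i}$ form the Chevalley basis of $\g=\operatorname{Lie}(G)$. If $\xi\in\g$ and $e$ belongs to this basis, we write $[\xi:e]$ for the coefficient of $e$ in $\xi$. Reducing the formulas of \cite[\S4.3]{Car72} modulo $2$ gives
\begin{equation}\label{eq:chevalley}
\begin{aligned}
\Ad(u_\alpha(r))e_{-\alpha}&=e_{-\alpha}+rh_\alpha+r^2e_\alpha,\\
\Ad(u_\alpha(r))h_\beta&=h_\beta+\langle\alpha,\beta^\vee\rangle re_\alpha,\\
\Ad(u_\alpha(r))e_\beta&=e_\beta+m_{\alpha\beta}\,re_{\beta+\alpha}+m'_{\alpha\beta}\,r^2e_{\beta+2\alpha}\qquad(\beta\ne-\alpha).
\end{aligned}
\end{equation}
Here $m_{\alpha\beta},m'_{\alpha\beta}\in\F_2$, and terms whose index is not a root are omitted. If $\beta\neq-\alpha$ and $\beta+2\alpha$ is a root, then $\alpha$ is short, while $\beta$ and $\beta+2\alpha$ are long.

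The symmetry $\alpha_1\leftrightarrow\alpha_4$, $\alpha_2\leftrightarrow\alpha_3$ extends to an angle-preserving involution $\alpha\mapsto\bar\alpha$ of $\Phi$, which preserves positivity and exchanges long and short roots. The special isogeny is given by
\[
\sigma(u_\alpha(r))=
\begin{cases}
u_{\bar\alpha}(r)&\text{if $\alpha$ is long,}\\
u_{\bar\alpha}(r^2)&\text{if $\alpha$ is short;}
\end{cases}
\]
see \cite[\S12.3]{Car72} and \cite[\S11]{Ste68}. It preserves $T$ and $U$.

The differential $d\sigma$ sends $e_\alpha$ to $e_{\bar\alpha}$ and $h_\alpha$ to $h_{\bar\alpha}$ when $\alpha$ is long. It kills $e_\alpha$ and $h_\alpha$ when $\alpha$ is short. Hence its kernel and its image are both equal to the $26$-dimensional subspace
\[
\n\coloneqq\langle h_3,h_4\rangle\oplus\langle e_\alpha:\alpha\text{ short}\rangle\subset\g.
\]

Since $T(\F_2)=1$, the element $-1$ of the Weyl group has a unique representative $n_0\in G(\F_2)$. By uniqueness, $\sigma(n_0)=n_0$. We have
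\begin{equation}\label{eq:n0}
\Ad(n_0)e_\alpha=e_{-\alpha},\qquad \Ad(n_0)h_i=h_i.
\end{equation}

\subsection{The quotient by the Ree group}

Consider the Lang map
\[
L\colon G\longrightarrow G,\qquad g\longmapsto\sigma(g)g^{-1}.
\]
It is surjective by \cite[Theorem~10.1]{Ste68}, and it is \'etale because $d\sigma$ is nilpotent. Its geometric fibers are the cosets $g\Gamma$. As $\sigma^2$ is the Frobenius endomorphism, we have $\Gamma\subset G(\F_2)$. Therefore $L$ is a torsor under the constant group $\Gamma$, acting by right multiplication.

We identify $X$ with $B\backslash G$, and we set $Y\coloneqq L^{-1}(Un_0)$.

\begin{proposition}\label{prop:ree}
The projection $Y\to X$ is a $\Gamma$-equivariant open immersion, and the morphism
\[
Y\longrightarrow U,\qquad g\longmapsto L(g)n_0^{-1}
\]
is a $\Gamma$-torsor. In particular, $k(X)^\Gamma=k(U)$ for every field $k$ of characteristic $2$.
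\end{proposition}

\begin{proof}
The second morphism is the pullback of the torsor $L$ to $Un_0\simeq U$. For the first assertion, let $\Omega=Bn_0B$ be the open Bruhat cell. We claim that
\[
\psi\colon B\times U\longrightarrow\Omega,\qquad (b,u)\longmapsto\sigma(b)\,un_0\,b^{-1}
\]
is an isomorphism. Write $b=vt$, where $v\in U$ and $t\in T$. Since $n_0t^{-1}=tn_0$, we have
\[
\psi(b,u)=\bigl(\sigma(v)\sigma(t)u\sigma(t)^{-1}\bigr)\cdot\bigl(\sigma(t)t\bigr)\cdot n_0\cdot v^{-1}.
\]
This is the expression of $\psi(b,u)$ under the Bruhat isomorphism $\Omega\simeq U\times T\times U$. Because $\sigma^2(t)=t^2$, the homomorphism $t\mapsto\sigma(t)t$ is an automorphism of $T$, with inverse $t\mapsto\sigma(t)t^{-1}$. Thus $v$, $t$ and $u$ can be recovered in turn as regular functions of $\psi(b,u)$, and the claim follows.

We have $L(bg)=\sigma(b)L(g)b^{-1}$. Hence multiplication $B\times Y\to L^{-1}(\Omega)$ is a morphism of $\Gamma$-torsors covering $\psi$, and so it is an isomorphism. Dividing by $B$ identifies $Y$ with the open subset $B\backslash L^{-1}(\Omega)$ of $X$.
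\end{proof}

\subsection{The Artin--Schreier equation}

The identity
\begin{equation}\label{eq:intertwine}
d\sigma\circ\Ad(g)=\Ad(\sigma(g))\circ d\sigma
\end{equation}
shows that $\n=\ker(d\sigma)$ is $G$-stable. Let $\rho\colon G\to GL(\n)$ be the resulting representation. Define a linear section $s\colon\n\to\g$ of $d\sigma\colon\g\to\n$ by
\[
s(e_{\bar\alpha})=e_\alpha\quad(\alpha\text{ long}),\qquad s(h_4)=h_1,\qquad s(h_3)=h_2.
\]
By \eqref{eq:intertwine}, the map $\Ad(g)s-s\rho(\sigma(g))$ takes values in $\n$. We may therefore define a morphism $c\colon G\to\End(\n)$ by
\[
\Ad(g)s=c(g)+s\rho(\sigma(g)).
\]
In other words, with respect to the decomposition $\g=\n\oplus s(\n)$, we have
\[
\Ad(g)=\begin{pmatrix}\rho(g)&c(g)\\0&\rho(\sigma(g))\end{pmatrix}.
\]
Multiplying two such matrices gives
\begin{equation}\label{eq:cocycle}
c(gg')=\rho(g)c(g')+c(g)\rho(\sigma(g')).
\end{equation}
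Define regular functions $\tau,y\in\F_2[G]$ by
\[
\tau(g)\coloneqq\tr c(g),\qquad y(g)\coloneqq\tr\bigl(c(g)\rho(g)^{-1}\bigr).
\]

\begin{proposition}\label{prop:AS}
The function $y$ has the following properties.
\begin{enumerate}
\item For $g\in G$ and $\gamma\in\Gamma$, we have $y(g\gamma)=y(g)+y(\gamma)$. In particular, $y$ is invariant under $\Gamma'$.
\item For $g\in G$ and $x=L(g)$, we have
\[
y(g)^2+y(g)=\tau(x)+\tau(\sigma(x)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:cocycle} on the right by $\rho(gg')^{-1}$ and take traces. We obtain
\begin{equation}\label{eq:yproduct}
y(gg')=y(g')+\tr\bigl(c(g)\,\rho(L(g'))\,\rho(g)^{-1}\bigr).
\end{equation}

(1) Take $g'=\gamma$ in \eqref{eq:yproduct}. Since $L(\gamma)=1$, this gives the stated identity. It follows that $y$ restricts to a homomorphism $\Gamma\to\F_2$, which necessarily vanishes on the derived subgroup $\Gamma'$.

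(2) Apply \eqref{eq:yproduct} to the product $\sigma(g)=xg$. Since $L(g)=x$, we get
\[
y(\sigma(g))=y(g)+\tau(x).
\]
Now replace $g$ by $\sigma(g)$, and note that $L(\sigma(g))=\sigma(x)$. This yields
\[
y(\sigma^2(g))=y(\sigma(g))+\tau(\sigma(x))=y(g)+\tau(x)+\tau(\sigma(x)).
\]
Finally, $y(\sigma^2(g))=y(g)^2$, because $y$ is defined over $\F_2$ and $\sigma^2$ is the Frobenius endomorphism.
\end{proof}

For $u\in U$, put
\[
\varphi(u)\coloneqq\tau(un_0),\qquad f(u)\coloneqq\varphi(u)+\varphi(\sigma(u)).
\]
Since $\sigma(n_0)=n_0$, Proposition~\ref{prop:AS}(2) says that the restriction of $y$ to the torsor $Y\to U$ satisfies
\begin{equation}\label{eq:AS}
y^2+y=f(u).
\end{equation}

\begin{lemma}\label{lem:phi}
Let $\Phi_\ell^+$ be the set of positive long roots. For $u\in U$, we have
\[
\varphi(u)=\sum_{\beta\in\Phi_\ell^+}\bigl[\Ad(u)e_{-\beta}:e_{\bar\beta}\bigr].
\]
\end{lemma}

\begin{proof}
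By the definitions of $s$ and $c$, for every $x\in G$ we have
\[
\tau(x)=[\Ad(x)h_1:h_4]+[\Ad(x)h_2:h_3]+\sum_{\beta\text{ long}}[\Ad(x)e_\beta:e_{\bar\beta}].
\]
Take $x=un_0$ and use \eqref{eq:n0}. The operator $\Ad(u)-1$ raises weights by nonempty sums of positive roots. Therefore the first two terms vanish. The terms with $\beta$ negative also vanish, because then $-\beta$ is positive and $\bar\beta$ is negative.
\end{proof}

\subsection{The choice of coordinates}

Set $a\coloneqq\alpha_2$ and $b\coloneqq\alpha_3$. Thus $a$ is long, $b=\bar a$ is short, and $\langle b,a^\vee\rangle=-1$. Let $U_1\simeq\A^{23}$ be the subgroup of $U$ generated by the root subgroups of the positive roots other than $a$. We use the isomorphism of varieties
\[
\A^1\times U_1\xrightarrow{\ \sim\ }U,\qquad (r,u_1)\longmapsto u_a(r)u_1.
\]

\begin{proposition}\label{prop:linear}
There are $f_0,f_1\in\F_2[U_1]$, with $f_1\neq0$, such that
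\[
f(u_a(r)u_1)=f_0(u_1)+f_1(u_1)\,r.
\]
\end{proposition}

\begin{proof}
We have
\[
f(u_a(r)u_1)=\varphi(u_a(r)u_1)+\varphi(u_b(r)\sigma(u_1)).
\]
By \eqref{eq:chevalley} and Lemma~\ref{lem:phi}, both summands have degree at most $2$ in $r$. We first show that neither contains a term in $r^2$. For a root $\alpha$, let $D_\alpha\in\End(\g)$ be the coefficient of $r^2$ in $\Ad(u_\alpha(r))$.

The coefficient of $r^2$ in the first summand is
\[
\sum_{\beta\in\Phi_\ell^+}\bigl[D_a\Ad(u_1)e_{-\beta}:e_{\bar\beta}\bigr].
\]
As $a$ is long, the image of $D_a$ is the line spanned by $e_a$. All the roots $\bar\beta$ are short, so this sum is zero.

The coefficient of $r^2$ in the second summand is
\[
\sum_{\beta\in\Phi_\ell^+}\bigl[D_b\Ad(\sigma(u_1))e_{-\beta}:e_{\bar\beta}\bigr].
\]
The operator $D_b$ sends $e_{-b}$ to $e_b$, and it sends every other vector of the Chevalley basis to zero or to a long root vector. Hence only the term with $\bar\beta=b$, that is $\beta=a$, can contribute. It is equal to
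\[
\bigl[\Ad(\sigma(u_1))e_{-a}:e_{-b}\bigr].
\]
This coefficient is zero, because $\sigma(u_1)\in U$ and $a-b$ is not a sum of positive roots. We conclude that $f(u_a(r)u_1)$ has degree at most one in $r$.

To prove that $f_1\ne0$, we specialize to $u_1=u_b(v)$, where $v$ is a variable. Then
\[
u=u_a(r)u_b(v),\qquad \sigma(u)=u_b(r)u_a(v^2).
\]
By \eqref{eq:chevalley}, each of these elements can raise a weight only by $ia+jb$ with $0\le i,j\le2$. Thus a root $\beta\in\Phi_\ell^+$ contributes to $\varphi(u)$ or to $\varphi(\sigma(u))$ only if $\beta+\bar\beta$ has this form. Since $\beta$ and $\bar\beta$ are positive, they must then lie in the subsystem of type $B_2$ spanned by $a$ and $b$. Its positive long roots are $a$ and $a+2b$, and $\overline{a+2b}=a+b$. For $\beta=a+2b$ we have $\beta+\bar\beta=2a+3b$, which is excluded. So only $\beta=a$ contributes.

Since $b-a$ is not a root, \eqref{eq:chevalley} gives
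\begin{align*}
\Ad(u)e_{-a}&=e_{-a}+rh_a+r^2e_a,\\
\Ad(\sigma(u))e_{-a}&=\Ad(u_b(r))\bigl(e_{-a}+v^2h_a+v^4e_a\bigr).
\end{align*}
The coefficient of $e_b$ is $0$ in the first vector, and it is $\langle b,a^\vee\rangle rv^2=rv^2$ in the second. Therefore $f(u)=rv^2$, and so $f_1(u_b(v))=v^2\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flag}}

Let $k$ be a field of characteristic $2$, and put $F\coloneqq k(U_1)$. By Proposition~\ref{prop:ree}, we have
\[
k(X)=k(Y),\qquad k(X)^\Gamma=F(r),
\]
and $k(X)^{\Gamma'}$ is a quadratic extension of $F(r)$. This extension contains $y$, by Proposition~\ref{prop:AS}(1). By \eqref{eq:AS} and Proposition~\ref{prop:linear},
\[
y^2+y=f_0+f_1r,\qquad f_0\in F,\quad f_1\in F^\times.
\]
The right-hand side has a simple pole at $r=\infty$. On the other hand, for $w\in F(r)$, every pole of $w^2+w$ has even order. Hence $y\notin F(r)$, and so $k(X)^{\Gamma'}=F(r,y)$. Since $r=(y^2+y+f_0)/f_1$, we obtain
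\[
k(X)^{\Gamma'}=F(y).
\]
This field has transcendence degree $24$ over $k$, and it is generated by $y$ and the $23$ coordinates of $U_1$. It is therefore rational over $k$.\qed

\section{Proof of Theorem~\ref{thm:main}}

From now on we write the action of $G$ on $X$ as a left action. If $S$ is a $\Gamma'$-torsor over a field $K$ of characteristic $2$, we denote by ${}^SX$ the twist of $X_K$ by $S$. It coincides with the twist of $X_K$ by the induced $G$-torsor $S\times^{\Gamma'}G$.

We use the following known facts, in which $K$ is any field of characteristic $2$.

\begin{enumerate}
\item[(a)] Isomorphism classes of $G$-torsors over $K$ correspond to isomorphism classes of Albert algebras over $K$, and the trivial torsor corresponds to the split algebra. An Albert algebra which is not a division algebra is reduced, that is, it is an algebra $H_3(O,\delta)$ of $\delta$-hermitian $3\times3$ matrices over an octonion algebra $O$, for some invertible diagonal matrix $\delta$ over $K$. If the norm form of $O$ is isotropic, then $O$ and $H_3(O,\delta)$ are split. See \cite{Pet19}.

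\item[(b)] The Serre--Rost invariant $g_3(J)\in H^3(K,\mu_3^{\otimes2})$ of an Albert algebra $J$ commutes with field extensions, and it is nonzero if and only if $J$ is a division algebra. See \cite{PR96} and \cite[\S13]{Pet19}.

\item[(c)] Every normalized invariant of $G$ with values in $H^3(-,\mathbb Q/\mathbb Z(2))$ is a multiple of the Rost invariant $r_G$. Let $Q$ be the Weyl-invariant quadratic form on the coroot lattice which takes the value $1$ on short coroots. If an endomorphism $\theta$ of $G$ preserving $T$ multiplies $Q$ by $n$, then $r_G(\theta_*E)=n\,r_G(E)$ for every $G$-torsor $E$. See \cite[\S\S7, 9]{Mer03} and \cite[\S31.B]{KMRT98}.
\end{enumerate}

By the Merkurjev--Suslin theorem, $H^3(K,\mu_3^{\otimes2})$ embeds in $H^3(K,\mathbb Q/\mathbb Z(2))$. Thus (c) applies to $g_3$.

\begin{lemma}\label{lem:split}
Let $S$ be a $\Gamma'$-torsor over a field $K$ of characteristic $2$. Then the $G$-torsor $E=S\times^{\Gamma'}G$ is trivial. In particular, ${}^SX\simeq X_K$.
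\end{lemma}

\begin{proof}
Let $J$ be the Albert algebra corresponding to $E$. Since $\sigma$ restricts to the identity on $\Gamma'$, we have $\sigma_*E\simeq E$. The isogeny $\sigma$ sends the short coroot $\alpha_1^\vee$ to the long coroot $\alpha_4^\vee$, so it multiplies $Q$ by $2$. By (c),
\[
g_3(E)=g_3(\sigma_*E)=2g_3(E).
\]
Hence $g_3(J)=0$. By (a) and (b), we may write $J\simeq H_3(O,\delta)$.

Denote by a superscript $(2)$ the extension of scalars along the Frobenius homomorphism $K\to K$. As $G$ is defined over $\F_2$, the relative Frobenius morphism $E\to E^{(2)}$ is equivariant with respect to $\sigma^2\colon G\to G$. Therefore $E^{(2)}\simeq(\sigma^2)_*E\simeq E$, and so
\[
J\simeq J^{(2)}\simeq H_3(O^{(2)},\delta^2).
\]

Choose linearly independent vectors $o_1,o_2\in O$ which are orthogonal for the polar form of the norm, and let $\nu_1,\nu_2\in K$ be their norms. On the corresponding plane in $O^{(2)}$, the norm is the form
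\[
\nu_1^2z_1^2+\nu_2^2z_2^2=(\nu_1z_1+\nu_2z_2)^2,
\]
which is isotropic. By (a), the algebra $H_3(O^{(2)},\delta^2)$ is split. Thus $J$ is split and $E$ is trivial.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $k$ be a field of characteristic $2$, and let $V$ be a faithful $d$-dimensional representation of $\Gamma'$ over $k$. Then
\[
V/\Gamma'\times\A^{24}_k\bir X_k/\Gamma'\times\A^d_k.
\]
\end{proposition}

\begin{proof}
The group $\Gamma'$ acts generically freely on $V$, and also on $X_k$ by Proposition~\ref{prop:ree}. Let $M\coloneqq(V\times X_k)/\Gamma'$.

By Hilbert's Theorem~90, the generic fiber of $M\to X_k/\Gamma'$ is a vector space of dimension $d$. Hence $M\bir X_k/\Gamma'\times\A^d_k$.

The generic fiber of $M\to V/\Gamma'$ is ${}^SX$, where $S$ is the $\Gamma'$-torsor over $K=k(V)^{\Gamma'}$ defined by the extension $k(V)/K$. By Lemma~\ref{lem:split}, this fiber is isomorphic to $X_K$, whose open Schubert cell is $\A^{24}_K$. Hence $M\bir V/\Gamma'\times\A^{24}_k$.
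\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion follows from Proposition~\ref{prop:comparison} and Theorem~\ref{thm:flag}.

For the first, note that $\Gamma'$ acts faithfully on $\g_k$. Choose a vector of $\g_k$ which is not fixed by $\Gamma'$, and let $V$ be the $k[\Gamma']$-submodule that it generates. Then $d\coloneqq\dim V\le52$, and $V$ is faithful because $\Gamma'$ is simple. The regular representation $R$ surjects onto $V$. The generic fiber of $R/\Gamma'\to V/\Gamma'$ is a torsor under the additive group of a vector space, and hence it is an affine space. It follows that
\[
R/\Gamma'\bir V/\Gamma'\times\A_k^{|\Gamma'|-d}.
\]
Since $|\Gamma'|-d\geq24$, the right-hand side is rational.
\end{proof}

\begin{remark}
The same argument, applied to the surjection $d\sigma\colon\g_k\to\n_k$ of faithful $\Gamma'$-representations, shows that $k(\g)^{\Gamma'}$ is rational. We do not know whether the stably rational field $k(\n)^{\Gamma'}$ is rational.
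\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By Theorem~\ref{thm:flag}, we can write $\F_2(Y)^{\Gamma'}=\F_2(t_1,\dots,t_{24})$. Let $P$ be the minimal polynomial of a primitive element of $\F_2(Y)$ over this field. Choose a dense open subset $Z\subset Y/\Gamma'$ such that $t_1,\dots,t_{24}$ identify $Z$ with an open subset of $\A^{24}$, and such that the preimage $Y_Z\subset Y$ of $Z$ is the finite \'etale cover of $Z$ defined by $P$.

Let $S$ be a $\Gamma'$-torsor over an infinite field $K$ of characteristic $2$. By Lemma~\ref{lem:split}, the twist ${}^SY_Z$ is a dense open subset of a rational $K$-variety, so it has a $K$-point. Such a point is an equivariant morphism $S\to Y_Z$. Therefore $S$ is the fiber of $Y_Z\to Z$ over some point of $Z(K)$. This proves the corollary, because a field which has a Galois extension with group $\Gamma'$ is infinite.
\end{proof}

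\begin{proof}[Proof of Corollary~\ref{cor:grunwald}]
For each conjugacy class of $\Gamma'$, add a new place to $\Sigma$, and prescribe there the unramified $\Gamma'$-Galois algebra whose Frobenius element lies in that class. By the preceding proof, each $S_v$ is the fiber of $Y_Z\to Z$ over a point $z_v\in Z(K_v)$. By Krasner's lemma, the isomorphism class of this fiber is locally constant in $z_v$. Weak approximation in $\A^{24}$ now gives a point of $Z(K)$ whose fiber $S$ has the prescribed completions.

The image of the corresponding homomorphism from the absolute Galois group of $K$ to $\Gamma'$ meets every conjugacy class. By Jordan's lemma it is all of $\Gamma'$, and so $S$ is a field.
\end{proof}

\end{document}
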